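\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}[section]
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\def\ce{\mathcal E}
\def\ca{\mathcal A}
\def\cb{\mathcal B}
\def\spc{\mathbb C}
\def\vf{\varphi}
\def\ep{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Sharp characterization theorems]{Sharp characterization theorems and intrinsic norms in white noise analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a growth function and let $[\ce]_u\subset(L^2)\subset[\ce]_u^*$ be the Gel'fand triple of Asai, Kubo and Kuo. Their characterization theorems convert a growth bound of type $a$ for an $S$-transform into a Hilbert norm estimate, provided that $ae^2\|i_{q,p}\|_{HS}^2<1$. We prove that the true threshold is $a\kappa=1$, where
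\[
\kappa=\max\Big\{s_1^2,\ \limsup_{k\to\infty}\frac{s_1^2+\dots+s_k^2}{\log k}\Big\}
\]
and $s_j$ are the singular values of $i_{q,p}$. In particular the inclusion need not be Hilbert--Schmidt. On the threshold we give a series test. It is necessary and sufficient if $s_j^2=O(1/j)$ or $\inf_j s_{2j}/s_j>0$, and is sharp up to a factor $\log\log k$ in general. For the Schwartz space the optimal loss of regularity is $1/2$, and it is attained, also for the intrinsic norms.
\end{abstract}

\maketitle

\section{Introduction}

We work in the setting of \cite{akk}. Thus $\ce$ is an infinite dimensional real nuclear space with an increasing family of inner product norms $|\cdot|_p$, $p\ge0$. We write $\ce_p$ for the completions, $|\cdot|_{-p}$ for the norm of $\ce_p'$, and $i_{q,p}:\ce_q\hookrightarrow\ce_p$ for the inclusions. A subscript $c$ indicates complexification, and $\mu$ is the standard Gaussian measure on $\ce'$.

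The classes $C_{+,\log}$ and $C_{+,1/2}$ consist of the positive continuous functions $u$ on $[0,\infty)$ for which $\log u(r)/\log r$, respectively $\log u(r)/\sqrt r$, tends to infinity with $r$. For $u$ in the first and the second class, respectively, put
\[
\ell_u(n)=\inf_{r>0}\frac{u(r)}{r^n},\qquad u^*(r)=\sup_{s\ge0}\frac{e^{2\sqrt{rs}}}{u(s)}.
\]
Throughout, $u\in C_{+,1/2}$ satisfies the following conditions of \cite{akk}.
\begin{itemize}
\item[(U0)] $\inf u=1$.
\item[(U2)] $u(r)\le c_1e^{c_2r}$ for some $c_1,c_2>0$.
\item[(U3)] $u$ is $(\log,x^2)$-convex, that is, $\log u(x^2)$ is convex for $x\ge0$.
\end{itemize}
A Wiener--It\^o series $\sum_n\la:\!\cdot^{\otimes n}\!:,f_n\ra$ has the $S$-transform $\sum_n\la f_n,\xi^{\otimes n}\ra$, $\xi\in\ce_c$. We regard $[\ce_p]_u$ and $[\ce_q]_u^*$ as the spaces of such series for which, respectively,
\[
\|\vf\|_{p,u}^2=\sum_{n=0}^\infty\frac{|f_n|_p^2}{\ell_u(n)},\qquad
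\|\Phi\|_{-q,(u)}^2=\sum_{n=0}^\infty\ell_u(n)(n!)^2|f_n|_{-q}^2
\]
is finite. The test functions form $[\ce]_u=\bigcap_p[\ce_p]_u$, and the generalized functions form $[\ce]_u^*=\bigcup_q[\ce_q]_u^*$.

\begin{definition}
Fix $0\le p<q$ and $a>0$. Consider functions $F:\ce_c\to\spc$ that are entire on each complex affine line. We name two properties of $(p,q,a)$.
\begin{itemize}
\item[(G)] There is a constant $C$ such that, whenever $|F(\xi)|\le Ku^*(a|\xi|_p^2)^{1/2}$ on $\ce_c$, we have $F=S\Phi$ with $\|\Phi\|_{-q,(u)}\le CK$.
\item[(T)] There is a constant $C$ such that, whenever $|F(\xi)|\le Ku(a|\xi|_{-q}^2)^{1/2}$ on $\ce_c$, we have $F=S\vf$ with $\|\vf\|_{p,u}\le CK$.
\end{itemize}
\end{definition}

The characterization of $[\ce]_u^*$ and $[\ce]_u$ by $S$-transforms rests on the next result.

\begin{theorem}[Asai, Kubo and Kuo {\cite[\S3]{akk}}]\label{thm:akk}
If $ae^2\|i_{q,p}\|_{HS}^2<1$, then {\rm(G)} and {\rm(T)} hold with $C=(1-ae^2\|i_{q,p}\|_{HS}^2)^{-1/2}$.
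\end{theorem}

Theorems of this kind originate with Potthoff and Streit \cite{ps} and Kuo, Potthoff and Streit \cite{kps}. They were developed in \cite{klpsw,cks,ghor}; see also \cite{kuo}. A second line of work describes individual Hilbert spaces by square integrability of the $S$-transform for a complex Gaussian measure \cite{yo,gks,jo,gmn,bg}. Integrating a growth bound against that measure improves the constant in Theorem \ref{thm:akk}, but it still requires a Hilbert--Schmidt inclusion (see section \ref{sec:comp}). We know of no earlier estimate that avoids this requirement.

Our first aim is to find the range of validity of (G) and (T). If $i_{q,p}$ is compact, with singular values $s_1\ge s_2\ge\cdots>0$, put
\begin{equation}\label{eq:kappa}
\kappa_{q,p}=\max\Big\{s_1^2,\ \limsup_{k\to\infty}\frac1{\log k}\sum_{j\le k}s_j^2\Big\}.
\end{equation}
Otherwise put $\kappa_{q,p}=\infty$. Theorem \ref{thm:threshold} says that both properties hold when $a\kappa_{q,p}<1$ and fail when $a\kappa_{q,p}>1$.

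Our second aim is the critical case. Theorem \ref{thm:series} shows that it is governed by the condition $as_1^2<1$ together with the convergence of
\[
\sum_{k\ge2}\frac{(\log k)^{\pm1/2}}{k^2}\exp\Big(a\sum_{j\le k}s_j^2\Big),
\]
with the plus sign for (G) and the minus sign for (T). This test does not depend on $u$. It is exact if $s_j^2=O(1/j)$ or $\inf_js_{2j}/s_j>0$. For the remaining sequences our necessary and sufficient conditions differ by a factor $O(\log\log k)$ in the $k$-th term, and we have not closed this gap. In section \ref{sec:int} we apply the results to the intrinsic norms of \cite{akk}.

We remark that the upper limit in \eqref{eq:kappa} is familiar from another problem. Bayart, Defant, Frerick, Maestre and Sevilla-Peris \cite{bdfms} showed that it governs absolute convergence of monomial expansions of bounded holomorphic functions on the infinite polydisc; see also \cite{bds,wang}. Their theorem suggested the form of ours. The use of random polynomials whose degree is about the logarithm of the dimension is also borrowed from that subject \cite{bk,bdfms}. Our upper bound comes from a gradient estimate integrated along a family of Gaussian measures. For the lower bound in the critical case we add up random polynomials that are localized on different scales.

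\section{Legendre transforms and coefficient estimates}\label{sec:upper}

We need two facts from \cite[\S\S2--3]{akk}.

\begin{fact}\label{fact:dual}
The function $u^*$ lies in $C_{+,1/2}$ and is $(\log,x^2)$-convex. Moreover $\ell_{u^*}(n)=e^{2n}n^{-2n}/\ell_u(n)$. Hence, by the Stirling formula,
\[
\frac{n+1}{\ell_{u^*}(n)}\le\ell_u(n)(n!)^2\le e^2\frac{n+1}{\ell_{u^*}(n)}.
\]
\end{fact}

\begin{fact}\label{fact:inc}
There is an increasing function $\tilde u$ satisfying {\rm(U0)} and {\rm(U3)} such that $\tilde u\le u\le u(0)\tilde u$ and $\ell_{\tilde u}=\ell_u$.
\end{fact}

In this section and the next we fix $v\in C_{+,\log}$ and $\theta\ge0$. Let $\cb_v$ be the set of entire functions on the complex Hilbert space $\ell^2$ with $|F(z)|^2\le v(|z|^2)$. Write $F=\sum_nF_n$, where $F_n=\sum_{|\alpha|=n}c_\alpha z^\alpha$ is the $n$-homogeneous part. For a sequence $t=(t_j)$ of nonnegative numbers define
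\[
\|F_n\|_t^2=\sum_{|\alpha|=n}\frac{\alpha!}{n!}|c_\alpha|^2t^\alpha,\qquad
Q_\theta(F,t)=\sum_{n=0}^\infty\frac{(n+1)^\theta}{\ell_v(n)}\|F_n\|_t^2 .
\]
Put $\eta=\theta-\frac12$ if $v$ is $(\log,x^2)$-convex, and $\eta=\theta$ otherwise. For $i\ge1$ let $W_i$ be the set of integers $n$ with $i^2\le n<(i+1)^2$. The letters $c,C$ denote positive constants that may change from line to line.

\begin{lemma}\label{lem:window}
Let $v$ be $(\log,x^2)$-convex. For each $i\ge1$ there is $r>0$ such that $\ell_v(n)r^n\ge e^{-8}v(r)$ for all $n\in W_i$.
\end{lemma}

\begin{proof}
Put $m=i^2$, and let $r>0$ minimize $v(r)/r^m$. The convex function $\phi(y)=\log v(ry^2)$ satisfies $\phi(y)\ge\phi(1)+2m\log y$, with equality at $y=1$. So $2m$ is a subgradient at $1$, and $\phi(y)\ge\phi(1)+2m(y-1)$. Consequently
\[
\log\frac{\ell_v(n)r^n}{v(r)}\ge\inf_{y>0}\{2m(y-1)-2n\log y\}
=2(n-m)-2n\log\frac nm\ge-\frac{2(n-m)^2}m .
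\]
For $n\in W_i$ we have $0\le n-m\le2i$.
\end{proof}

\begin{lemma}\label{lem:grad}
Restrict $F\in\cb_v$ to the first $k$ variables and put $\nabla=(\partial_1,\dots,\partial_k)$. Then for $z\in\spc^k\setminus\{0\}$,
\begin{equation}\label{eq:grad}
\sum_{n\ge1}\frac{(n+1)^\theta}{n!\,\ell_v(n)}\big|\nabla F_n(z)-F_n(z)\bar z\big|^2\le C(1+|z|^2)^\eta e^{|z|^2},
\end{equation}
where $C$ depends only on $\theta$.
\end{lemma}

\begin{proof}
Write $z=\sqrt x\,\zeta$ with $|\zeta|=1$. By the Euler identity, $D_n=\nabla F_n(\zeta)-nF_n(\zeta)\bar\zeta$ is the component of $\nabla F_n(\zeta)$ orthogonal to $\bar\zeta$. Put
\[
g_n=\frac1{\ell_v(n)}\Big(|F_n(\zeta)|^2+\frac{|D_n|^2}n\Big).
\]
Let $r>0$ and $0<\ep<1$. We claim that
\begin{equation}\label{eq:pars}
\sum_n|F_n(\zeta)|^2r^n\le v(r),\qquad\sum_{n\ge1}\ep(1-\ep)^{n-1}r^n|D_n|^2\le v(r).
\end{equation}
The first inequality follows from the Parseval identity on the circle $\sqrt r e^{i\phi}\zeta$. For the second, let $|\omega|^2=(1-\ep)r$ and let $w\perp\zeta$ be a unit vector. The Cauchy estimate for $\lambda\mapsto F(\omega\zeta+\lambda w)$ on $|\lambda|^2=\ep r$ gives $|\sum_jw_j\partial_jF(\omega\zeta)|^2\le v(r)/(\ep r)$. Taking the supremum over $w$, we get $|\sum_n\omega^{n-1}D_n|^2\le v(r)/(\ep r)$. Averaging over the argument of $\omega$ proves the claim.

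Keep a single term in \eqref{eq:pars}, take $\ep=1/(n+1)$ and optimize in $r$. This gives $g_n\le1+e$. If $v$ is $(\log,x^2)$-convex, take instead $r$ from Lemma \ref{lem:window} and $\ep=(i+1)^{-2}$. Then $\ep(1-\ep)^{n-1}\ge1/(4en)$ on $W_i$. Thus
\begin{equation}\label{eq:gn}
\sum_{n\in W_i}g_n\le
\begin{cases}e^8(1+4e)&\text{if $v$ is $(\log,x^2)$-convex},\\(1+e)(2i+1)&\text{in general}.\end{cases}
\end{equation}

By homogeneity and orthogonality,
\[
|\nabla F_n(z)-F_n(z)\bar z|^2=x^{n-1}\big(|D_n|^2+(n-x)^2|F_n(\zeta)|^2\big).
\]
So the left side of \eqref{eq:grad} is at most
\begin{equation}\label{eq:poi}
\sum_{n\ge1}g_n(n+1)^\theta\big(n+(n-x)^2\big)\frac{x^{n-1}}{n!}.
\end{equation}
This is bounded for $x\le1$. Let $x\ge1$ and $d=|\sqrt n-\sqrt x|$. Since $n!\ge\sqrt n(n/e)^n$ and $n\log(n/x)-n+x\ge d^2$, we have $x^n/n!\le e^xn^{-1/2}e^{-d^2}$. Also $n/x$ and $x/n$ are at most $(1+d)^2$, and $(n-x)^2\le xd^2(2+d)^2$. Hence the $n$-th term of \eqref{eq:poi} is at most $Cg_nx^{\theta-1/2}e^xe^{-d^2/2}$. On $W_i$ we have $d\ge|i-\sqrt x|-1$. Summing over $i$ with the help of \eqref{eq:gn} gives $Cx^\eta e^x$.
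\end{proof}

From now on $t_1\ge t_2\ge\dots>0$, $t_j\to0$, and $\sigma_k=t_1+\dots+t_k$.

\begin{proposition}\label{prop:upper}
If $t_1<1$ and $\sum_{k\ge2}k^{-2}(\log k)^\eta e^{\sigma_k}<\infty$, then
\[
\sup_{F\in\cb_v}Q_\theta(F,t)<\infty .
\]
\end{proposition}

\begin{proof}
Constants may depend on $t$ and $\theta$, but not on $F$ or $k$. Summing the series from $k$ to $2k$ shows that $\sigma_k\le2\log k$ for large $k$. As $t_k\le\sigma_k/k$, the number $A=\sum_jt_j^2/(1-t_j)$ is finite. Put $\psi(s)=(1+s)^\eta e^s$. Since $\eta\ge-\frac12$, we have $\psi\le2\psi'$ on $[0,\infty)$. Separating the cases $\sigma_k\le\frac12\log k$ and $\sigma_k>\frac12\log k$, we see that
\begin{equation}\label{eq:psi}
\sum_kk^{-2}\psi(\sigma_k)<\infty .
\end{equation}

Let $\tau=(\tau_1,\dots,\tau_k,0,\dots)$ with $0<\tau_j\le t_j$ for $j\le k$, and put $S=\sum_j\tau_j$. Let $z_1,\dots,z_k$ be independent circular complex Gaussian variables with $E|z_j|^2=\tau_j$, so that $E|z^\alpha|^2=\alpha!\tau^\alpha$. For fixed $j$ the functions $(\partial_j-\bar z_j)z^\alpha$ are mutually orthogonal, as one sees by rotating the coordinates. Also
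\[
E|(\partial_j-\bar z_j)z^\alpha|^2=\alpha!\tau^\alpha\Big(\frac{\alpha_j(1-\tau_j)^2}{\tau_j}+\tau_j\Big).
\]
Therefore
\[
(1-t_1)^2\frac\partial{\partial\tau_j}\|F_n\|_\tau^2\le\frac1{n!}E|\partial_jF_n-\bar z_jF_n|^2 .
\]
Let $Q^N(\tau)$ be the sum of the terms with $n\le N$ in $Q_\theta(F,\tau)$. Lemma \ref{lem:grad} gives
\[
\sum_{j\le k}\frac{\partial Q^N}{\partial\tau_j}\le CE\big[(1+|z|^2)^\eta e^{|z|^2}\big]=CE(1+X)^\eta\prod_{j\le k}(1-\tau_j)^{-1}.
\]
Here $X$ is a sum of independent exponential variables with means $x_j=\tau_j/(1-\tau_j)$. Its mean $m=\sum x_j$ lies in $[S,S+A]$, and the product is at most $e^m$.

We have $E(1+X)^\eta\le C(1+m)^\eta$. For $\eta\ge0$ this follows from the Minkowski inequality. For $-\frac12\le\eta<0$ it follows from the Chebyshev inequality, since $\operatorname{Var}X\le Cm$ gives $\Pr(X<m/2)\le C/(1+m)$. We conclude that
\begin{equation}\label{eq:deriv}
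\sum_{j\le k}\frac{\partial Q^N}{\partial\tau_j}(\tau)\le C\psi'(S).
\end{equation}

Now take $\tau_j(\lambda)=\max\{t_j-\lambda,0\}$ and $S(\lambda)=\sum_j\tau_j(\lambda)$ for $0<\lambda\le t_1$. On $(t_{k+1},t_k)$ exactly $k$ coordinates are nonzero, and $S'(\lambda)=-k$. So \eqref{eq:deriv} reads
\[
-\frac d{d\lambda}Q^N(\tau(\lambda))\le-\frac Ck\,\frac d{d\lambda}\psi(S(\lambda)).
\]
At $\lambda=t_1$ we have $Q^N=|F(0)|^2/\ell_v(0)\le1$ by \eqref{eq:pars}. Integrate, let $\lambda\downarrow0$ and $N\to\infty$, and use monotone convergence. Since $1/k=\sum_{l\ge k}1/(l(l+1))$ and $S(t_{l+1})\le\sigma_l$, we obtain
\[
Q_\theta(F,t)\le1+C\sum_{k\ge1}\frac{\psi(S(t_{k+1}))-\psi(S(t_k))}k\le1+C\sum_{l\ge1}\frac{\psi(\sigma_l)}{l(l+1)} .
\]
This is finite by \eqref{eq:psi}.
\end{proof}

\section{Extremal functions}\label{sec:lower}

No convexity of $v$ is assumed in this section. Put $B_0=\{1\}$ and
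\[
B_b=\{j:2^{b-1}<j\le2^b\},\qquad I_b=\bigcup_{\lfloor b/8\rfloor<i\le b}B_i\qquad(b\ge1).
\]
For a set $I$ of indices write $\alpha(I)=\sum_{j\in I}\alpha_j$ and $z_I=(z_j)_{j\in I}$. The supremum of $|P|$ on the unit ball is denoted by $\|P\|_\infty$.

\begin{lemma}\label{lem:sum}
Let $P_i$ be homogeneous polynomials of degrees $n_i\to\infty$, each in finitely many variables, no two having a monomial in common. Suppose that $\sum_i|P_i(z)|\le M$ for $|z|\le1$. Then $F=M^{-1}\sum_i\ell_v(n_i)^{1/2}P_i$ belongs to $\cb_v$, and
\[
Q_\theta(F,t)=M^{-2}\sum_i(n_i+1)^\theta\|P_i\|_t^2 .
\]
\end{lemma}

\begin{proof}
The growth bound follows from $\ell_v(n)|z|^{2n}\le v(|z|^2)$. The series converges uniformly for $|z|^2\le R$, because there $\ell_v(n)|z|^{2n}\le4^{-n}v(4R)$. The formula holds because no monomial occurs twice.
\end{proof}

\begin{lemma}\label{lem:local}
For $b$ in a set of integers $\ge8$, let $P_b$ be a homogeneous polynomial in $z_1,\dots,z_{2^b}$ of degree $n_b\in[b/3,2b]$, with $\|P_b\|_\infty\le1$. Suppose that every monomial $z^\alpha$ of $P_b$ has $\alpha(B_b)\ge2$ and $\alpha(I_b)\ge n_b/2$. Then $\sum_b|P_b(z)|\le C$ for $|z|\le1$, with an absolute constant $C$.
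\end{lemma}

\begin{proof}
Put $y_b=|z_{B_b}|^2$, $Y_b=|z_{I_b}|^2$ and $R_b=\sum_{j>2^b}|z_j|^2$. Suppose that all monomials of $P_b$ have $\alpha(I)\ge d$, where $I\subset\{1,\dots,2^b\}$. The Schwarz lemma for $\omega\mapsto P_b(\omega z_I,z_{I^c})$ on $|\omega|^2\le\lambda$ gives
\[
|P_b(z)|\le\lambda^{-d/2}\big(1-R_b+(\lambda-1)|z_I|^2\big)^{n_b/2},\qquad\lambda\ge1 .
\]
If $y_b=0$, then $P_b(z)=0$. Otherwise take $I=B_b$ with $\lambda=\max\{1,1/(n_by_b)\}$, and then $I=I_b$ with $\lambda=1/Y_b$. In all cases,
\begin{equation}\label{eq:loc}
|P_b(z)|\le\sqrt e\,\min\{1,n_by_b\}e^{-n_bR_b/2},\qquad|P_b(z)|\le(4Y_b)^{n_b/4}.
\end{equation}

By the second bound, the indices with $Y_b\le1/16$ contribute at most $\sum_b2^{-b/6}$. Split the other indices into the ranges $2^h\le b<2^{h+1}$, $h\ge3$. In such a range, $I_b$ is contained in the union of the $B_i$ with $2^{h-3}<i<2^{h+1}$. Each $B_i$ occurs in at most four of these unions. Hence at most $64$ ranges contain an index with $Y_b>1/16$.

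In one range put $\nu=2^h$, so that $\nu/3\le n_b\le4\nu$. Since $R_{b-1}=R_b+y_b$, the first bound in \eqref{eq:loc} gives
\[
|P_b(z)|\le C(1-e^{-\nu y_b/6})e^{-\nu R_b/6}=C\big(e^{-\nu R_b/6}-e^{-\nu R_{b-1}/6}\big).
\]
The sum over the range telescopes and is at most $C$.
\end{proof}

Define
\begin{equation}\label{eq:L}
L_k=\max_{j\le k}\,(j/k)^{1/2}\log(e+jt_j).
\end{equation}
Since $t$ is decreasing,
\begin{equation}\label{eq:Lprop}
1\le L_k\le\log(e+\sigma_k),\qquad 2^{-1/2}L_k\le L_l\le2L_k\quad(k\le l\le2k).
\end{equation}

\begin{proposition}\label{prop:lower}
Suppose that $t_1\ge1$ or that
\begin{equation}\label{eq:div}
\sum_{k\ge2}\frac{(\log k)^{\theta-1/2}e^{\sigma_k}}{k^2L_k}=\infty .
\end{equation}
Then $Q_\theta(F,t)=\infty$ for some $F\in\cb_v$.
\end{proposition}

\begin{proof}
First let $t_1\ge1$. The functions $\phi_n(r)=(\ell_v(n)r^n/v(r))^{1/2}$ are at most $1$. Each tends to $0$ as $r\to\infty$, and $\phi_n\to0$ uniformly on bounded sets as $n\to\infty$. So we can choose $n_1<n_2<\cdots$ and disjoint intervals $J_i$ with $\phi_{n_i}\le2^{-i}$ off $J_i$. Then $\sum_i\phi_{n_i}\le2$. Hence $F=\frac12\sum_i\ell_v(n_i)^{1/2}z_1^{n_i}$ is in $\cb_v$, and $Q_\theta(F,t)\ge\frac14\sum_it_1^{n_i}=\infty$.

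Now assume \eqref{eq:div}. Put $w_i=\sum_{j\in B_i}t_j$ and $m_b=\sigma_{2^b}$. For a given $b$, let $\alpha_1,\dots,\alpha_{2^b}$ be independent Poisson variables with means $t_j$. Consider the events
\begin{itemize}
\item[(a)] $\big||\alpha|-m_b\big|\le20\sqrt{m_b}$;
\item[(b)] $\alpha(B_i)\le d_i:=400\cdot2^{b-i}(1+w_i)$ for $0\le i\le b$.
\end{itemize}
By the Chebyshev and Markov inequalities they fail with probability at most $1/400$ and $1/200$, respectively.

Suppose that $m_b$ is large, and that $\Omega$ is an event of probability at least $1/100$ on which (a) and (b) hold. By (a) there is $n_b$ such that the set $A_b=\{\alpha\in\Omega:|\alpha|=n_b\}$ has probability at least $c/\sqrt{m_b}$. Since $\sum_{j\in B_i}1/j\le1$,
\[
\log(1+w_i)\le\max_{j\in B_i}\log(e+jt_j)\le2^{(b-i+1)/2}L_{2^b}.
\]
Also $n_b\le\sum_id_i$. So Lemma A in the Appendix gives signs for which $P=\sum_{\alpha\in A_b}\pm(n_b!/\alpha!)^{1/2}z^\alpha$ satisfies $\|P\|_\infty^2\le C2^bL_{2^b}$. On the other hand,
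\[
\|P\|_t^2=\sum_{\alpha\in A_b}t^\alpha\ge\sum_{\alpha\in A_b}\frac{t^\alpha}{\alpha!}=e^{m_b}\Pr(A_b).
\]
Thus $P_b=P/\|P\|_\infty$ has degree $n_b$ and satisfies
\begin{equation}\label{eq:Pb}
\|P_b\|_\infty=1,\qquad\|P_b\|_t^2\ge\frac{c\,e^{m_b}}{2^b\sqrt{m_b}\,L_{2^b}} .
\end{equation}

\emph{Case 1: $m_b>b$ for infinitely many $b$.} For these $b$ let $\Omega$ be the intersection of (a) and (b). By \eqref{eq:Lprop} and \eqref{eq:Pb},
\[
\|P_b\|_t^2\ge\frac{c(e/2)^{m_b}}{\sqrt{m_b}\log(e+m_b)}\longrightarrow\infty .
\]
Choose $b_i$ such that the degrees $n_{b_i}$ are distinct and $\|P_{b_i}\|_t\ge2^i$. Then apply Lemma \ref{lem:sum} to the polynomials $2^{-i}P_{b_i}$.

\emph{Case 2: $m_b\le b$ for all large $b$.} Put $a_b=b^{\theta-1/2}e^{m_b}2^{-b}/L_{2^b}$. Grouping \eqref{eq:div} into the blocks $B_b$ and using \eqref{eq:Lprop}, we get $\sum a_b=\infty$. Call $b$ \emph{good} if $w_b\ge1/4$ and $m_b\ge b/2$.

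The terms with $m_b<b/2$ have a finite sum, because $\sqrt e<2$. If $w_b<1/4$ and $b$ is large, then $a_b\le0.95\,a_{b-1}$, by \eqref{eq:Lprop} and $e^{1/4}/\sqrt2<0.91$. Consequently
\[
\sum_{b\le N}a_b\le C+0.95\sum_{b\le N}a_b+\sum_{b\le N,\ b\text{ good}}a_b ,
\]
and the sum over the good indices diverges.

For large good $b$, let $\Omega$ be the event that (a) and (b) hold together with
\[
\alpha(B_b)\ge2,\qquad|\alpha|-\alpha(I_b)\le m_b/3 .
\]
The first new condition has probability at least $1-\frac54e^{-1/4}>0.026$. The variable $|\alpha|-\alpha(I_b)$ is Poisson with mean $m_{\lfloor b/8\rfloor}\le b/8\le m_b/4$. So the second condition fails with probability at most $36/m_b$. Hence $\Pr(\Omega)\ge1/100$ for large $b$.

On $\Omega$ we have $2m_b/3\le|\alpha|\le2m_b$. It follows that $b/3\le n_b\le2b$ and $\alpha(I_b)\ge n_b/2$. By Lemma \ref{lem:local}, $\sum_b|P_b|$ is bounded on the unit ball. Different $P_b$ share no monomial, since $B_b$ is the last block met by each monomial of $P_b$. Finally \eqref{eq:Pb} gives $(n_b+1)^\theta\|P_b\|_t^2\ge ca_b$. Lemma \ref{lem:sum} completes the proof.
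\end{proof}

\section{Characterization theorems}\label{sec:char}

We first translate (G) and (T) into the language of the last two sections. Use the following data.
\begin{center}
\begin{tabular}{c|cccc}
 &$H$&$H_1$&$v$&$\theta$\\ \hline
(G)&$\ce_{p,c}$&$\ce_{q,c}$&$u^*$&$1$\\
(T)&$\ce'_{q,c}$&$\ce'_{p,c}$&$u$&$0$
\end{tabular}
\end{center}
In both cases $v$ is $(\log,x^2)$-convex and $\ce_c$ is dense in $H$. The inclusion $T:H_1\to H$ is $i_{q,p}$ or its transpose.

Let $F$ be entire on complex affine lines, with $|F(\xi)|^2\le K^2v(a|\xi|_H^2)$. By the Hartogs theorem and the Cauchy estimates, $F$ is a sum of homogeneous polynomials satisfying $|F_n(\xi)|^2\le K^2a^n\ell_v(n)|\xi|_H^{2n}$. By polarization these extend continuously to $H$. Hence $F$ extends to an entire function on $H$ with the same bound.

Let $f_n$ be the symmetric $n$-linear form of $F_n$. The norm $|f_n|_{-q}$ in (G), or $|f_n|_p$ in (T), is the Hilbert--Schmidt norm of $f_n$ on $H_1$. We denote it by $|f_n|$. By Fact \ref{fact:dual}, the square of the norm to be estimated lies between $1$ and $e^2$ times
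\begin{equation}\label{eq:norm}
\sum_{n=0}^\infty\frac{(n+1)^\theta}{\ell_v(n)}|f_n|^2 .
\end{equation}

Suppose that $T$ is compact. There is an orthonormal basis $(e_j)$ of $H$ such that $(s_je_j)$ is an orthonormal basis of $H_1$. Put
\begin{equation}\label{eq:t}
t_j=as_j^2,\qquad\widetilde F(z)=K^{-1}F\Big(a^{-1/2}\sum_jz_je_j\Big).
\end{equation}
Then $\widetilde F\in\cb_v$, and every element of $\cb_v$ arises in this way. Computing in the basis $(s_je_j)$ gives $|f_n|^2=K^2\|\widetilde F_n\|_t^2$. So \eqref{eq:norm} equals $K^2Q_\theta(\widetilde F,t)$.

\begin{theorem}\label{thm:threshold}
Let $0\le p<q$ and $a>0$.
\begin{itemize}
\item[(i)] If $a\kappa_{q,p}<1$, then {\rm(G)} and {\rm(T)} hold.
\item[(ii)] If $a\kappa_{q,p}>1$, then both fail. In each case there is a function $F$ that satisfies the growth bound and for which the norm is infinite.
\end{itemize}
\end{theorem}

\noindent\emph{Remark.} The proof gives the same threshold for the norm \eqref{eq:norm} with any $\theta\ge0$ and any $v\in C_{+,\log}$. In that form the theorem needs none of the conditions (U0), (U2), (U3).

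\begin{proof}
(i) We have $t_1<1$ and $e^{\sigma_k}=O(k^{1-\ep})$ for some $\ep>0$. Thus Proposition \ref{prop:upper} applies.

(ii) Suppose that $T$ is not compact. Let $B$ be the bilinear extension of the inner product of the real Hilbert space underlying $H$, and put $F(\xi)=a\ell_v(2)^{1/2}B(\xi,\xi)$. Then $|F(\xi)|^2\le v(a|\xi|_H^2)$, while $|f_2|$ is a positive multiple of $\|T^*T\|_{HS}=\infty$.

Suppose that $T$ is compact. Then either $t_1>1$, or $\sigma_k\ge(1+\ep)\log k$ for some $\ep>0$ and infinitely many $k$. By \eqref{eq:Lprop}, the terms of the series \eqref{eq:div} with indices from $k$ to $2k$ add up to at least
\[
\frac{c\,e^{\sigma_k}}{k\sqrt{\log k}\,\log(e+\sigma_k)} .
\]
In the second case this is unbounded. In both cases Proposition \ref{prop:lower} applies.
\end{proof}

Next we turn to the critical case.

\begin{theorem}\label{thm:series}
Let $i_{q,p}$ be compact. Put $\sigma_k=a\sum_{j\le k}s_j^2$ and define $L_k$ by \eqref{eq:L} with $t_j=as_j^2$. Let $\eta=\frac12$ for {\rm(G)} and $\eta=-\frac12$ for {\rm(T)}.
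\begin{itemize}
\item[(i)] The property holds if
\begin{equation}\label{eq:test}
as_1^2<1\quad\text{and}\quad\sum_{k\ge2}\frac{(\log k)^\eta}{k^2}e^{\sigma_k}<\infty .
\end{equation}
\item[(ii)] If the property holds, then $as_1^2<1$, $L_k=O(\log\log k)$, and
\[
\sum_{k\ge2}\frac{(\log k)^\eta}{k^2L_k}e^{\sigma_k}<\infty .
\]
\item[(iii)] Assume that $s_j^2=O(1/j)$ or that $\inf_js_{2j}/s_j>0$. Then the property holds if and only if \eqref{eq:test} does.
\end{itemize}
\end{theorem}

\noindent\emph{Remark.} The same statements hold, with $\eta=\theta-\frac12$, for the norm \eqref{eq:norm} with any $\theta\ge0$ and any $(\log,x^2)$-convex $v\in C_{+,\log}$.

\begin{proof}
Parts (i) and (ii) are Propositions \ref{prop:upper} and \ref{prop:lower}. The bound for $L_k$ follows from \eqref{eq:Lprop}, because $\sigma_k=O(\log k)$ by Theorem \ref{thm:threshold}(ii).

For (iii), if $t_j=O(1/j)$, then $L_k$ is bounded. If $t_{2j}\ge ct_j$, then $t_j\le C(k/j)^Ct_k$ for $j\le k$, and therefore $L_k\le C\log(e+kt_k)$. Hence
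\[
L_{2k}\le Ce^{kt_{2k}}\le Ce^{\sigma_{2k}-\sigma_k}.
\]
So the $k$-th term in \eqref{eq:test} is at most a constant times the $2k$-th term of the series in (ii).
\end{proof}

\begin{example}\label{ex:schwartz}
Let $\ce$ be the Schwartz space on $\mathbb R$, with $|\xi|_p=|A^p\xi|_0$ for real $p\ge0$ and $A=-d^2/dx^2+x^2+1$. Then $s_j=(2j)^{-(q-p)}$. So $\kappa_{q,p}=4^{-(q-p)}$ if $q-p\ge\frac12$, and $\kappa_{q,p}=\infty$ otherwise. For every $u$, each of (G) and (T) holds if and only if
\[
q-p\ge\tfrac12\quad\text{and}\quad a<4^{q-p}.
\]
Theorem \ref{thm:akk} requires $q-p>\frac12$ and $a<4^{q-p}/(e^2\zeta(2q-2p))$, where $\zeta$ is the Riemann zeta function. This bound for $a$ tends to $0$ as $q-p\downarrow\frac12$.
\end{example}

\begin{example}
Let $as_1^2<1$, and let $as_j^2=j^{-1}(1-\gamma/\log j)$ for large $j$. Then $a\kappa_{q,p}=1$, and $e^{\sigma_k}$ is comparable to $k(\log k)^{-\gamma}$. Property (T) holds exactly for $\gamma>\frac12$, and property (G) exactly for $\gamma>\frac32$. Thus both outcomes occur on the threshold, and the two properties are not equivalent there.
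\end{example}

\begin{example}
For $-1<\beta<1$ let $v(r)=\exp[(1+\beta)r^{1/(1+\beta)}]$. Then $\ell_v(n)=(e/n)^{(1+\beta)n}$. With $\theta=(1+\beta)/2$, the sum \eqref{eq:norm} is comparable to $\sum_n(n!)^{1+\beta}|f_n|^2$. So Theorems \ref{thm:threshold} and \ref{thm:series} hold for the usual Kondratiev--Streit norms, with $\eta=\beta/2$. For the Hida norms, $\beta=0$ and the series is $\sum_kk^{-2}e^{\sigma_k}$.
\end{example}

\section{Intrinsic topology}\label{sec:int}

Every $\vf\in[\ce]_u$ has an analytic extension to $\ce_c'$, and
\begin{equation}\label{eq:Sint}
S\vf(\xi)=\int_{\ce'}\vf(x+\xi)\,d\mu(x);
\end{equation}
see \cite[\S4]{akk}. The intrinsic norms, which go back to Lee \cite{lee} and Kuo \cite{kuo}, are
\[
\|\vf\|_{\ca_{q,u}}=\sup_{x\in\ce'_{q,c}}|\vf(x)|\,u(|x|_{-q}^2)^{-1/2}.
\]
It is proved in \cite{akk} that
\begin{equation}\label{eq:intr}
\|\vf\|_{p,u}\le C\|\vf\|_{\ca_{q,u}},\qquad\vf\in[\ce]_u,
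\end{equation}
if $q$ is large and $4e^2\|i_{q,p}\|_{HS}^2<1$. The next theorem shows that the threshold for $\kappa_{q,p}$ tends to $1$ as $\|i_{q,0}\|\to0$.

\begin{theorem}\label{thm:intr}
Let $0\le p<q$. Suppose that $i_{q,0}$ is Hilbert--Schmidt and that $\delta=c_2\|i_{q,0}\|^2<1$, where $c_2$ is the constant in {\rm(U2)} and $\|\cdot\|$ is the operator norm.
\begin{itemize}
\item[(i)] If $\kappa_{q,p}<(1-\delta)^2$, then \eqref{eq:intr} holds for some $C$.
\item[(ii)] If $\kappa_{q,p}>(1-\delta)^{-2}$, then \eqref{eq:intr} holds for no $C$.
\end{itemize}
\end{theorem}

\noindent\emph{Remark.} In Example \ref{ex:schwartz}, let $q>\frac12$ and $c_24^{-q}<1-2^{-1/2}$. Then \eqref{eq:intr} holds if and only if $q-p\ge\frac12$.

\begin{proof}
By Fact \ref{fact:inc} we may assume that $u$ is increasing. Let $\delta<\ep<1$. For $r,s\ge0$, conditions (U3), (U0) and (U2) give
\begin{equation}\label{eq:conv}
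u\big((r+s)^2\big)\le u\Big(\frac{r^2}{(1-\ep)^2}\Big)^{1-\ep}u\Big(\frac{s^2}{\ep^2}\Big)^\ep\le c_1u\Big(\frac{r^2}{(1-\ep)^2}\Big)e^{c_2s^2/\ep}.
\end{equation}
Under $\mu$, the variable $|x|_{-q}^2$ is a weighted sum of squares of independent standard normal variables. The weights are summable, and the largest is $\|i_{q,0}\|^2$. Hence $\exp(c_2|x|_{-q}^2/(2\ep))$ is integrable.

(i) Choose $\ep$ so that $a=(1-\ep)^{-2}$ satisfies $a\kappa_{q,p}<1$. By \eqref{eq:Sint} and \eqref{eq:conv},
\[
|S\vf(\xi)|\le C\|\vf\|_{\ca_{q,u}}u(a|\xi|_{-q}^2)^{1/2}.
\]
Now apply Theorem \ref{thm:threshold}(i).

(ii) Choose $\ep$ so that $a=(1-\ep)^2$ satisfies $a\kappa_{q,p}>1$. Theorem \ref{thm:threshold}(ii) gives an entire function $F$ on $\ce'_{q,c}$ with $|F(\xi)|^2\le u(a|\xi|_{-q}^2)$ and $\sum_n|f_n|_p^2/\ell_u(n)=\infty$.

Take an orthonormal basis $(h_j)$ of $\ce_q$ contained in $\ce$. Let $\Pi_N$ be the orthogonal projection of $\ce'_{q,c}$ onto the span of the first $N$ vectors of the dual basis. Put
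\[
G_N(\xi)=\sum_{n<N}\Big(1-\frac nN\Big)F_n(\Pi_N\xi),\qquad\vf_N(x)=\int_{\ce'}G_N(x+iy)\,d\mu(y).
\]
The function $G_N$ is the average of $F(e^{i\phi}\Pi_N\xi)$ against the Fej\'er kernel, so it obeys the same bound as $F$. It is a polynomial in $\la\xi,h_1\ra,\dots,\la\xi,h_N\ra$. Since $:\!x^{\otimes n}\!:\,=\int(x+iy)^{\otimes n}d\mu(y)$, we have $\vf_N\in[\ce]_u$ and $S\vf_N=G_N$.

By \eqref{eq:conv} and $a<1$, the norms $\|\vf_N\|_{\ca_{q,u}}$ are bounded. The kernels of $G_N$ converge pointwise, as multilinear forms, to those of $F$. So $\|\vf_N\|_{p,u}\to\infty$ by the Fatou lemma.
\end{proof}

\section{Comparison with the Bargmann--Segal method}\label{sec:comp}

We record what direct Gaussian integration, in the spirit of \cite{yo,gks,jo,gmn}, gives for our problem. Let $F\in\cb_v$ and $t_1<1$, and let $z$ be Gaussian as in section \ref{sec:upper}, with variances $t_1,\dots,t_k$. Since $|F_n(z)|^2\le\ell_v(n)|z|^{2n}$,
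\[
Q_0(F,t)=\lim_{k\to\infty}\sum_n\frac{E|F_n(z)|^2}{n!\,\ell_v(n)}\le\lim_{k\to\infty}Ee^{|z|^2}=\prod_j(1-t_j)^{-1}.
\]
This already improves the part of Theorem \ref{thm:akk} concerning (T). However, the product is finite only for a Hilbert--Schmidt inclusion. Proposition \ref{prop:upper} gains a factor of order $1/k$ on the scale of $k$ variables, because the $k$ partial derivatives of $F$ share the single bound \eqref{eq:grad}.

Finally we indicate what remains open. We do not know whether \eqref{eq:test} is necessary for every sequence $(s_j)$. The factor $L_k$ comes from the logarithm in Lemma A. For homogeneous polynomials of degree $n$ on $\spc^k$, random signs give $\|P\|_\infty^2\le Ck\log(en)\int|P|^2$, the integral being the mean over the unit sphere. Our gradient estimate gives only the lower bound $\|P\|_\infty^2\ge c(k-1)\int|P|^2$. We have not determined the optimal order for $n$ near $\log k$. Recent bounds for the random case are in \cite{dm}.

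\section*{Appendix}

The following lemma is a variant of the Kahane--Salem--Zygmund inequality \cite{kah}; see \cite{boas,bay} for versions on Euclidean balls. The proof is the usual net argument, with a separate mesh for each block.

\begin{lemmaA}
Let $b,n\ge1$ and $d_0,\dots,d_b\ge1$. Let $A$ be a set of multi-indices in $2^b$ variables with $|\alpha|=n$ and $\alpha(B_i)\le d_i$ for all $i$. Then there are signs such that $P=\sum_{\alpha\in A}\pm(n!/\alpha!)^{1/2}z^\alpha$ satisfies
\[
\|P\|_\infty^2\le C\Big(\sum_{i=0}^b2^i\log(2^{b-i+1}d_i)+b\log(en)\Big),
\]
where $C$ is an absolute constant.
\end{lemmaA}

\begin{proof}
Write a unit vector as $z=(r_0\zeta_0,\dots,r_b\zeta_b)$. Here $r$ lies on the unit sphere of $\mathbb R^{b+1}$ and $\zeta_i$ on the unit sphere of $\spc^{B_i}$. When $\zeta_i$ runs along a great circle, $P$ is a trigonometric polynomial of degree at most $d_i$. By the Bernstein inequality, $P$ is Lipschitz in $\zeta_i$ for the geodesic distance, with constant $d_i\|P\|_\infty$. Likewise it is Lipschitz in $r$ with constant $n\|P\|_\infty$.

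Choose nets of mesh $2^{i-b}/(8d_i)$ for $\zeta_i$ and of mesh $1/(4n)$ for $r$. Let $\mathcal N$ be the resulting set of points $z$. Then $\|P\|_\infty\le2\max_{\mathcal N}|P|$ for every choice of signs. For $\ep\le1$, the unit sphere of $\mathbb R^d$ has a net of mesh $\ep$ with at most $(5/\ep)^d$ points. So
\[
\log|\mathcal N|\le\sum_{i=0}^b2^{i+1}\log(40\cdot2^{b-i}d_i)+(b+1)\log(20n).
\]

Now take independent uniform signs. For $|z|=1$ we have $\sum_{\alpha\in A}(n!/\alpha!)|z^\alpha|^2\le1$. The Hoeffding inequality therefore gives $\Pr(|P(z)|>\lambda)\le4e^{-\lambda^2/4}$. A union bound over $\mathcal N$ with $\lambda^2=4\log(8|\mathcal N|)$ finishes the proof.
\end{proof}

\end{document}
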